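\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGO}{\operatorname{PGO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sep}{\mathrm{sep}}

\title[The $J$-invariant and generic splitting]{The $J$-invariant after generic splitting of a Tits algebra: a proof by counting dimensions}
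\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$J$-invariant, Tits algebras, rational cycles, generalized Severi--Brauer varieties.}

\begin{document}

\begin{abstract}
We give a short proof of Zhykhovich's theorem on the behaviour of the $J$-invariant of a semisimple group of inner type under generic splitting of a Tits algebra. It consists of one application of the Grassmann bundle theorem and a dimension count. The same argument determines the $J$-invariant over the function fields of the generalized Severi--Brauer varieties $\SB_{p^s}(A)$ of a Tits algebra $A$, up to the order of the components of degree one. We also obtain a direct proof of the conjecture of Qu\'eguiner-Mathieu, Semenov and Zainoulline that Zhykhovich settled.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition of the Chow motive of a projective homogeneous variety is governed by rational cycles, that is, by the cycles over a splitting field which come from the base field. For the variety $X$ of Borel subgroups of a semisimple group $G$ of inner type, the decomposition modulo a prime $p$ is recorded by a tuple of integers $J(G)=(j_1,\dots,j_r)$, each component of which carries a degree. This is the {\it $J$-invariant}, defined by Vishik \cite{Vi05} for quadratic forms and by Petrov, Semenov and Zainoulline \cite{PSZ} in general. It has since been extended to other oriented cohomology theories \cite{PS21} and to groups of outer type \cite{GZ}. For recent applications see \cite{GHZ} and \cite{LSZ}.

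Let $A$ be a Tits algebra of $G$ and let $F_A$ be the function field of its Severi--Brauer variety $\SB(A)$. For the group $\PGO^+(A,\sigma)$ of an orthogonal involution with trivial discriminant, Qu\'eguiner-Mathieu, Semenov and Zainoulline conjectured that only $j_1$ can change when one passes to $F_A$ \cite[Remark 7.3]{QSZ}. Zhykhovich \cite{Zh} proved this with the help of a theorem valid for all $G$ and $A$: the components of degree greater than $1$ are preserved, and in the multiset of components of degree $1$ at most one entry, an explicit number $j_{G,A}$, is replaced by zero.

The proof in \cite{Zh}, which is the only one we know of, runs as follows. One reduces to an algebra of $p$-primary degree and compares $G$ with $G\times\PGL_1(A)$ by means of upper motives. A computation with cycles on $X\times X\times\SB(A)$ leads to a basis of the rational cycles on $X\times\SB(A)$. This basis involves an unknown set of exponents, which is then determined from its symmetry and additivity. A comparison of Poincar\'e polynomials concludes the argument.

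Here we prove the full theorem (Theorem \ref{main}), keeping only the last of these steps. Let $R$ be the ring of rational cycles on $X$ modulo $p$, let $w$ be the divisor class attached to $A$, and put $j=j_{G,A}$. Consider the strictly increasing chain
$$R=R[w^{p^j}]\subset R[w^{p^{j-1}}]\subset\dots\subset R[w].$$
Our observation is that {\it every} member of this chain is the ring of rational cycles over some field, namely over the function field of a generalized Severi--Brauer variety of $A$. The last member corresponds to $F_A$. The dimensions of such rings differ by powers of $p$, so $\dim R[w]\geq p^j\dim R$. This forces $R[w]$ to be free over $R$ with basis $1,w,\dots,w^{p^j-1}$, and the theorem follows. The intermediate members of the chain give a generalization (Corollary \ref{generalized}).

Describing cycles over the function field of a generalized Severi--Brauer variety through a Grassmann bundle is a known technique. We borrow it from Karpenko's work on generic algebras \cite{Ka98}; see also \cite[\S 3]{Za}. The projective bundle $X\times\SB(A)\to X$ was used by Petrov and Semenov to bound the components of degree $1$, see \cite[Proposition 4.2]{PS10}.

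In Section \ref{involutions} we derive the conjecture of \cite{QSZ} from a statement that holds for groups of every type. The argument needs no varieties of isotropic ideals.

Apart from basic intersection theory, the proof of the main theorem uses one result: the formula of Petrov and Semenov for the Poincar\'e polynomial of the ring of rational cycles (Proposition \ref{poincare}). That formula concerns one field at a time, and it is an input of \cite{Zh} as well. No result of \cite{Zh} is used.

\section{Preliminaries and notation}

\subsection{Rational cycles}

We fix a field $F$ and a prime $p$, and write $\Ch$ for Chow rings with coefficients in $\F_p$. The Poincar\'e polynomial of a finite-dimensional graded $\F_p$-vector space $M$ is $P(M,t)=\sum_i(\dim M^i)\,t^i\in\Z[t]$. We need two standard facts about smooth varieties $X$ and $Y$ over $F$, with $Y$ integral.
\begin{itemize}
\item[(a)] Let $V$ be a vector bundle on $X$ and $\Gr_q(V)$ the Grassmann bundle of its subbundles of rank $q$. Then $\Ch(\Gr_q(V))$ is generated as a $\Ch(X)$-algebra by the Chern classes of the tautological subbundle \cite[Proposition 14.6.5]{Fu}.
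\item[(b)] The restriction $\Ch(X\times Y)\to\Ch(X_{F(Y)})$ to the generic fibre is a surjective ring homomorphism. (A subvariety of the generic fibre is the restriction of its closure.)
\end{itemize}

From now on $G$ is a semisimple group of inner type over $F$. As is usual for the $J$-invariant, we fix a split semisimple group $G_0$ and a cocycle $\xi\in Z^1(F,G_0)$ such that $G$ is the twist ${}_\xi G_0$, up to a central isogeny. Let $B$ be a Borel subgroup of $G_0$. Then $X={}_\xi(G_0/B)$ is the variety of Borel subgroups of $G$.

For every field extension $K/F$ the cocycle identifies $\Ch(X_{K_\sep})$ with $\Ch(G_0/B)$. We denote this finite-dimensional ring by $\Ch(\overline X)$ and put
$$R_K=\operatorname{Im}\bigl(\Ch(X_K)\to\Ch(\overline X)\bigr),\qquad R=R_F.$$
The elements of $R_K$ are the {\it $K$-rational} cycles. They form a graded subring containing $R$.

\subsection{Tits algebras and their divisor classes}

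Let $\omega$ be a dominant weight, and let $W$ be the irreducible representation with highest weight $\omega$ of the simply connected cover $\widetilde G_0$ of $G_0$. The centre of $\widetilde G_0$ acts on $W$ through the character $\omega$, so $G_0$ acts on $\End(W)$. The {\it Tits algebra} of $\omega$ is the central simple algebra $A={}_\xi\End(W)$, see \cite{Ti71}. Its degree is $n=\dim W$.

For $1\leq q\leq n$ let $\SB_q(A)$ be the variety of right ideals of reduced dimension $q$ in $A$. Sending a subspace $U\subset W$ to the ideal $\Hom(W,U)$ identifies the twisted Grassmannian ${}_\xi\Gr_q(W)$ with $\SB_q(A)$. We have $\SB_1(A)=\SB(A)$, and we write $F_A=F(\SB(A))$.

The orbit map of the highest weight line is a morphism $G_0/B\to\mathbb P(W)$. Let $L$ be the pull-back of $\mathcal O(1)$. This is the line bundle that corresponds to $\omega$ when $\Pic(\overline X)$ is identified with the weight lattice. We set
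$$w=c_1(L)\in\Ch^1(\overline X).$$
The bundle $L$ is $\widetilde G_0$-equivariant, and the centre acts on its fibres through $-\omega$. Hence $W\otimes L$ is $G_0$-equivariant, and twisting gives a vector bundle
$$V={}_\xi(W\otimes L)$$
on $X$, as in Panin's paper \cite{Pa94}.

\section{The $J$-invariant}

Let $\pi\colon\Ch(\overline X)\to\Ch(G_0)$ be the pull-back along $G_0\to G_0/B$. By a theorem of Kac \cite[Theorem 3]{Kac85},
$$\Ch(G_0)\simeq\F_p[e_1,\dots,e_r]/(e_1^{p^{k_1}},\dots,e_r^{p^{k_r}}),$$
where the $e_i$ are homogeneous and their degrees $d_1\leq\dots\leq d_r$ are prime to $p$. Monomials in the $e_i$ are ordered first by degree, then by the exponent of $e_r$, then by that of $e_{r-1}$, and so on.

\begin{dfn}[{\cite[Definition 4.6]{PSZ}}]
\label{defJ}
For an extension $K/F$, let $j_i(K)$ be the least integer $a$ with $0\leq a<k_i$ such that $e_i^{p^a}$ is the greatest monomial of an element of $\pi(R_K)$. If there is no such $a$, let $j_i(K)=k_i$. The {\it $J$-invariant} of $G_K$ modulo $p$ is $J(G_K)=(j_1(K),\dots,j_r(K))$, and $d_i$ is called the {\it degree} of its $i$-th component.
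\end{dfn}

The element in the definition can be taken homogeneous, because $\pi(R_K)$ is graded. Since $R\subset R_K$, we have $j_i(K)\leq j_i(F)$ for all $i$. We write $J^1(G_K)$ for the multiset of components of degree $1$, and $|J(G_K)|$ for the sum of all components.

\begin{prop}[{\cite[Theorem 5.5]{PS10}, see also \cite[Theorem 5.13]{PSZ}}]
\label{poincare}
For every extension $K/F$,
\begin{equation}
\label{PR}
P(\Ch(\overline X),t)=P(R_K,t)\cdot\prod_{i=1}^r\frac{1-t^{d_ip^{j_i(K)}}}{1-t^{d_i}}.
\end{equation}
In particular, setting $t=1$,
\begin{equation}
\label{dimR}
\dim\Ch(\overline X)=p^{|J(G_K)|}\cdot\dim R_K.
\end{equation}
\end{prop}

\begin{dfn}[{cf.\ \cite[Definition 3.13]{Zh}}]
\label{jGA}
We denote by $j_{G,A}$ the least integer $j\geq0$ such that $w^{p^j}\in R$.
\end{dfn}

If $q$ is the largest power of $p$ dividing $n$, then $\binom nq$ is prime to $p$, and $\binom nq w^q$ is the image of $c_q(V)$. So $w^q\in R$, and therefore
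\begin{equation}
\label{bound}
p^{j_{G,A}}\leq n.
\end{equation}

\begin{rem}
The definition in \cite{Zh} allows other pairs $(Y,v)$ in place of $(X,w)$, and it is observed there that the number does not depend on the pair. We recall Zhykhovich's argument, which is needed only to match the two definitions.

For a projective homogeneous variety $Y$ of inner type there is an exact sequence $\Pic(Y)\to\Pic(\overline Y)\to\Br(F)$, in which a dominant weight is sent to the class of its Tits algebra \cite[\S 2]{MT95}. One requires that $v\in\Ch^1(\overline Y)$ has an integral lift with image $l[A]$, where $p\nmid l$. One also requires that $X$ and $Y$ have isomorphic upper motives. By \cite[Corollary 2.15]{Ka13} this means that $Y_{F(X)}$ and $X_{F(Y)}$ have $0$-cycles of degree $1$ modulo $p$.

Lift the first of these $0$-cycles to $\beta\in\Ch(X\times Y)$. The projection formula gives $a=(pr_X)_*(\overline\beta\cdot(a\times1))$ for $a\in\Ch(\overline X)$. Hence $a$ is rational if and only if $a\times1$ is, and likewise for $Y$. By the exact sequence for $X\times Y$, the class $l\,w\times1-1\times v$ is rational, and so is its $p^s$-th power $l\,w^{p^s}\times1-1\times v^{p^s}$. Thus $w^{p^s}$ is rational if and only if $v^{p^s}$ is.
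\end{rem}

\section{Main result}

As above, $G$ is any semisimple group of inner type over $F$, $A$ is any Tits algebra of $G$, and $J$-invariants are taken modulo an arbitrary prime $p$.

\begin{thm}[{\cite[Theorem 4.1]{Zh}}]
\label{main}
Write $J(G)=(j_1,\dots,j_r)$ and $J(G_{F_A})=(j'_1,\dots,j'_r)$.
\begin{enumerate}
\item If $d_i>1$, then $j'_i=j_i$.
\item The multisets $J^1(G)\cup\{0\}$ and $J^1(G_{F_A})\cup\{j_{G,A}\}$ are equal.
\item If $J(G_{F_A})\neq J(G)$, then there is an index $k$ with $d_k=1$ and $j_k\neq j'_k=0$.
\end{enumerate}
\end{thm}

All the geometry in the proof is contained in the following lemma.

\begin{lemma}
\label{adjoin}
Let $q=p^s\leq n$, where $s\geq0$, and let $K=F(\SB_q(A))$. Then $R_K=R[w^q]$. In particular, $R_{F_A}=R[w]$.
\end{lemma}

\begin{proof}
The map $(x,U)\mapsto U\otimes L_x$ is a $G_0$-equivariant isomorphism
$$G_0/B\times\Gr_q(W)\xrightarrow{\ \sim\ }\Gr_q(W\otimes L)$$
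over $G_0/B$. Twisting it by $\xi$ gives $X\times\SB_q(A)\simeq\Gr_q(V)$. Let $S$ be the restriction of the tautological subbundle on $\Gr_q(V)$ to the generic fibre $X_K$ of the projection to $\SB_q(A)$. By (a) and (b), the ring $\Ch(X_K)$ is generated by the image of $\Ch(X)$ and the Chern classes of $S$.

Over $K_\sep$ the generic point of $\SB_q(A)$ gives a $q$-dimensional subspace $U\subset W_{K_\sep}$, and $S$ becomes $U\otimes L\simeq L^{\oplus q}$. So the image of its total Chern class in $\Ch(\overline X)$ is $(1+w)^q=1+w^q$.
\end{proof}

\begin{prop}
\label{free}
Put $j=j_{G,A}$. Then $R_{F_A}$ is a free $R$-module with basis $1,w,\dots,w^{p^j-1}$.
\end{prop}

\begin{proof}
Since $R_{F_A}=R[w]$ and $w^{p^j}\in R$, these $p^j$ elements generate the $R$-module $R_{F_A}$. It therefore suffices to show that $\dim R[w]\geq p^j\dim R$. Consider the chain
$$R=R[w^{p^j}]\subset R[w^{p^{j-1}}]\subset\dots\subset R[w^p]\subset R[w].$$
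Each of its $j$ inclusions is strict. Indeed, for $s<j$ the cycle $w^{p^s}$ is not in $R$, while $R[w^{p^{s+1}}]$ coincides with $R$ in degrees less than $p^{s+1}$.

By Lemma \ref{adjoin} and (\ref{bound}), every member of the chain is of the form $R_K$. By (\ref{dimR}), the ratio of the dimensions of any two members is then a power of $p$. Hence each inclusion multiplies the dimension by at least $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $j=j_{G,A}$. Proposition \ref{free} gives
$$P(R_{F_A},t)=P(R,t)\cdot\frac{1-t^{p^j}}{1-t}.$$
Comparing (\ref{PR}) for $K=F$ and for $K=F_A$, we get
\begin{equation}
\label{identity}
(1-t)\prod_{i=1}^r\bigl(1-t^{d_ip^{j_i}}\bigr)=\bigl(1-t^{p^j}\bigr)\prod_{i=1}^r\bigl(1-t^{d_ip^{j'_i}}\bigr).
\end{equation}
A product of polynomials $1-t^a$ with $a\geq1$ determines the multiset of the exponents $a$: the least one is the lowest positive degree occurring in the product, and one can cancel its factor and repeat. Therefore
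$$\{1,\ d_1p^{j_1},\dots,d_rp^{j_r}\}=\{p^j,\ d_1p^{j'_1},\dots,d_rp^{j'_r}\}$$
as multisets. Recall that the $d_i$ are prime to $p$, and compare the entries with a given prime-to-$p$ part $d$. For $d=1$ we obtain (2). For $d>1$ we obtain $\sum_{d_i=d}j_i=\sum_{d_i=d}j'_i$, which gives (1) because $j'_i\leq j_i$ for all $i$.

Finally, if $J(G_{F_A})\neq J(G)$, then $R[w]\neq R$, so $j>0$. By (2), the multiset $J^1(G_{F_A})$ then contains more zeros than $J^1(G)$. This proves (3).
\end{proof}

The theorem is the case $s=0$ of a more general statement.

\begin{cor}
\label{generalized}
Let $K=F(\SB_{p^s}(A))$, where $p^s\leq n$. If $s\geq j_{G,A}$, then $J(G_K)=J(G)$. If $s\leq j_{G,A}$, then $J(G_K)$ and $J(G)$ have the same components of degree greater than $1$, and
$$J^1(G)\cup\{s\}=J^1(G_K)\cup\{j_{G,A}\}$$
as multisets.
\end{cor}

\begin{proof}
Put $j=j_{G,A}$. By Lemma \ref{adjoin}, $R_K=R[w^{p^s}]$, which equals $R$ if $s\geq j$. If $s\leq j$, the elements $w^{ip^s}$ with $0\leq i<p^{j-s}$ generate the $R$-module $R_K$, and they are linearly independent over $R$ by Proposition \ref{free}. So (\ref{identity}) holds with $1-t^{p^s}$ in place of $1-t$ and $j_i(K)$ in place of $j'_i$. We conclude as before.
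\end{proof}

\section{Application to algebras with involution}
\label{involutions}

Theorem \ref{main} describes the components of degree $1$ only up to order. When $w$ gives the first generator of $\Ch(G_0)$, another dimension count fixes the order too. We keep the notation of the theorem.

\begin{prop}
\label{first}
If $e_1=\pi(w)$, then $J(G_{F_A})=(0,j_2,\dots,j_r)$ and $j_1=j_{G,A}$.
\end{prop}

\begin{proof}
For an extension $K/F$ let $H_K$ be the quotient of $\Ch(\overline X)$ by the ideal generated by the homogeneous elements of positive degree in $R_K$. We first check the known formula (cf.\ \cite{PS21})
\begin{equation}
\label{dimH}
\dim H_K=p^{|J(G_K)|}.
\end{equation}
The map $\pi$ is surjective, and its kernel is generated by the first Chern classes of the $G_0$-equivariant line bundles \cite[\S 4, Remark 2]{Gr58}. These classes are rational, because such bundles can be twisted by $\xi$. So $H_K$ is a quotient of $\Ch(G_0)$. By Definition \ref{defJ}, a monomial divisible by some $e_i^{p^{j_i(K)}}$ is equal in $H_K$ to a linear combination of smaller monomials. The remaining monomials therefore span $H_K$, and $\dim H_K\leq p^{|J(G_K)|}$. By the graded Nakayama lemma, the $R_K$-module $\Ch(\overline X)$ is generated by $\dim H_K$ elements. Together with (\ref{dimR}), this gives the opposite inequality.

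No monomial of the same degree is smaller than $e_1^{p^{j_1}}$, so $e_1^{p^{j_1}}\in\pi(R)$. Hence $w^{p^{j_1}}=0$ in $H_F$. By Lemma \ref{adjoin} we have $H_{F_A}=H_F/wH_F$, and this space surjects onto each quotient $w^iH_F/w^{i+1}H_F$. It follows that $\dim H_F\leq p^{j_1}\dim H_{F_A}$. By (\ref{dimH}) this says that
$$j_2+\dots+j_r\leq j'_1+j'_2+\dots+j'_r.$$
Now $j'_1=0$ because $w\in R_{F_A}$, and $j'_i\leq j_i$ for all $i$. Thus $j'_i=j_i$ for $i\geq2$. Theorem \ref{main}(2) then gives $j_1=j_{G,A}$.
\end{proof}

Now let $p=2$ and $\operatorname{char}F\neq2$. Let $A$ be a central simple algebra of degree $2m$, let $\sigma$ be an orthogonal involution on $A$ with trivial discriminant, and let $G=\PGO^+(A,\sigma)$. Then $A$ is the Tits algebra of the first fundamental weight. The invariant $J(A,\sigma)$ is $J(G)$, computed with a cocycle corresponding to $(A,\sigma)$ and with $e_1=\pi(w)$; see \cite[\S 3]{QSZ}. (For odd $m$ we have $\pi(w)=0$, and the convention is $k_1=0$.) So Proposition \ref{first} applies, and we recover the statement conjectured in \cite[Remark 7.3]{QSZ}.

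\begin{cor}[{\cite[Corollary 5.2]{Zh}}]
If $J(A,\sigma)=(j_1,\dots,j_r)$, then the $J$-invariant of $(A,\sigma)_{F_A}$ is $(0,j_2,\dots,j_r)$. \qed
\end{cor}

\begin{thebibliography}{Kac85}

\bibitem[Fu]{Fu} W.~Fulton, {\it Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem[GHZ]{GHZ} N.~Geldhauser, A.~Henke, M.~Zhykhovich, {\it Motives, cohomological invariants and the Freudenthal magic square}, arXiv:2603.10617.

\bibitem[GZ]{GZ} N.~Geldhauser, M.~Zhykhovich, {\it $J$-invariant of linear algebraic groups of outer type}, arXiv:2205.02884.

\bibitem[Gr58]{Gr58} A.~Grothendieck, {\it Torsion homologique et sections rationnelles}, in: Anneaux de Chow et applications, S\'eminaire C.~Chevalley, 1958, expos\'e 5.

\bibitem[Kac85]{Kac85} V.~Kac, {\it Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. {\bf 80} (1985), 69--79.

\bibitem[Ka98]{Ka98} N.~Karpenko, {\it Codimension $2$ cycles on Severi--Brauer varieties}, $K$-Theory {\bf 13} (1998), 305--330.

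\bibitem[Ka13]{Ka13} N.~Karpenko, {\it Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. Reine Angew. Math. {\bf 677} (2013), 179--198.

\bibitem[LSZ]{LSZ} A.~Lavrenov, P.~Sechin, M.~Zhykhovich, {\it On the quadratic forms from $I^n$ and virtual Pfister neighbours, and their $J$-invariant}, arXiv:2612.37136.

\bibitem[MT95]{MT95} A.~Merkurjev, J.-P.~Tignol, {\it The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. Reine Angew. Math. {\bf 461} (1995), 13--47.

\bibitem[Pa94]{Pa94} I.~Panin, {\it On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory {\bf 8} (1994), 541--585.

\bibitem[PS10]{PS10} V.~Petrov, N.~Semenov, {\it Generically split projective homogeneous varieties}, Duke Math. J. {\bf 152} (2010), 155--173.

\bibitem[PS21]{PS21} V.~Petrov, N.~Semenov, {\it Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. {\bf 157} (2021), 963--996.

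\bibitem[PSZ]{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline, {\it $J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 1023--1053.

\bibitem[QSZ]{QSZ} A.~Qu\'eguiner-Mathieu, N.~Semenov, K.~Zainoulline, {\it The $J$-invariant, Tits algebras and triality}, J. Pure Appl. Algebra {\bf 216} (2012), 2614--2628.

\bibitem[Ti71]{Ti71} J.~Tits, {\it Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. {\bf 247} (1971), 196--220.

\bibitem[Vi05]{Vi05} A.~Vishik, {\it On the Chow groups of quadratic Grassmannians}, Doc. Math. {\bf 10} (2005), 111--130.

\bibitem[Za]{Za} K.~Zainoulline, {\it Motivic decomposition of a generalized Severi--Brauer variety}, arXiv:math/0601666.

\bibitem[Zh]{Zh} M.~Zhykhovich, {\it The $J$-invariant over splitting fields of Tits algebras}, Compos. Math. {\bf 160} (2024); arXiv:2205.02819. Statements are numbered as in the arXiv version.

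\end{thebibliography}

\end{document}
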